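# Conflict-free colouring of closed neighbourhoods: claw number, degeneracy and the leading constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhyravarapu, Kalyanasundaram and Mathew proved that graphs of maximum degree $\Delta$ have closed-neighbourhood conflict-free chromatic number $O(\ln^2\Delta)$. We improve this to $O(\ln k\,\ln d)$, where $k\le\Delta$ is the claw number and $d\le\Delta$ is the degeneracy. The extremal value for given $k$ and $\Delta$ is $\Theta(\ln k\ln\Delta)$ for all $2\le k\le\Delta$, which answers a question of Bhyravarapu, Gupta, Kalyanasundaram and Mathew. In a wide range of $k$ we determine its exact leading constant, $\kappa=0.8637\ldots$. For unrestricted graphs we place the coefficient of $\ln^2\Delta$ between $\kappa/4$ and $\kappa/2$.

## 1. Introduction

Graphs are finite and simple. A partial vertex colouring *serves* a vertex $u$ if some colour occurs exactly once on the closed neighbourhood $N[u]$. The number $\chi_{CN}(G)$ is the least number of colours in a colouring of all of $V(G)$ that serves every vertex.

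The *claw number* of $G$ is the largest $k$ such that $G$ contains an induced $K_{1,k}$. Let $f(\Delta,k)$ be the maximum of $\chi_{CN}$ over graphs with maximum degree at most $\Delta$ and claw number at most $k$. Then $f(\Delta):=f(\Delta,\Delta)$ is the maximum over all graphs of maximum degree at most $\Delta$.

### Previous results

Pach and Tardos [7] proved $f(\Delta)=O(\ln^{2+\varepsilon}\Delta)$. Bhyravarapu, Kalyanasundaram and Mathew [1] improved this to $O(\ln^2\Delta)$, with an unspecified constant. Glebov, Szabó and Tardos [4] proved a lower bound of the same order, with constant $10^{-5}$.

Dębski and Przybyło [3] showed that the extremal order for line graphs is $\ln\Delta$. In particular, $f(\Delta,2)=\Omega(\ln\Delta)$. For $n$-vertex graphs of claw number at most $k$, Bhyravarapu, Gupta, Kalyanasundaram and Mathew [2] proved the bounds $O(k\ln\Delta)$ and $O(\ln k\ln n)$. They asked whether $O(\ln k\ln\Delta)$ holds. Gupta and Mathew [5, 6] extended the bounds $O(\ln^2\Delta)$ and $O(k\ln\Delta)$ to partial list colourings. To my knowledge, the best previous upper bound on $f(\Delta,k)$ was therefore $O(\min\{k,\ln\Delta\}\ln\Delta)$.

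### New results

**Theorem 1.**

(a) For $k,d\ge2$, every $d$-degenerate graph $G$ with claw number at most $k$ satisfies $\chi_{CN}(G)=O(\ln k\,\ln d)$.

(b) $f(\Delta,k)=\Theta(\ln k\,\ln\Delta)$ for all $2\le k\le\Delta$.

The implied constants are absolute.

For the leading constants, define
$$\psi(x)=-\ln(1-xe^{-x}),\qquad I=\int_0^\infty\frac{\psi(x)}x\,dx=\sum_{j\ge1}\frac{(j-1)!}{j^{j+1}},\qquad \kappa=\frac1I=0.8637\ldots$$

**Theorem 2.**

(a) For every $\varepsilon>0$ and all $2\le k\le\Delta$,
$$f(\Delta,k)\le(\kappa+\varepsilon)\ln k\ln\Delta+O_\varepsilon(\ln\Delta).$$

(b) If $\Delta\to\infty$, $\ln k/\ln\ln\Delta\to\infty$ and $k\le\sqrt\Delta$, then
$$f(\Delta,k)\ge(\kappa-o(1))\ln k\,\ln(\Delta/k).$$

Consequently, $f(\Delta,k)=(\kappa+o(1))\ln k\ln\Delta$ whenever $(\ln\Delta)^{\omega(1)}\le k\le\Delta^{o(1)}$.

**Theorem 3.** As $\Delta\to\infty$,
$$\left(\frac\kappa4-o(1)\right)\ln^2\Delta\le f(\Delta)\le\left(\frac\kappa2+o(1)\right)\ln^2\Delta.$$
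In particular, $0.215\ln^2\Delta\le f(\Delta)\le0.432\ln^2\Delta$ for large $\Delta$.

The factor of two in Theorem 3 remains open. Theorem 1(a) is tight for $k\le d$, by part (b). I do not claim that it is tight when $k$ is much larger than $d$.

### Sources of ideas

Geometrically distributed colours come from [7], and successive maximal independent sets were used in [2]. Random sparsification and iterated degree reduction appear in [3]. Our lower bounds use two ideas of [4]: random graphs with many degree scales, and replacing colour classes by small subsets. Section 5.1 extends the pigeonhole argument of [3] for line graphs of complete graphs.

### Tools

We use the following standard facts.

* **Local Lemma.** Consider finitely many bad events determined by independent variables. Suppose each has probability at most $p$ and shares variables with at most $\nu$ others. If $ep(\nu+1)\le1$, then some outcome avoids them all.
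* **Chernoff bounds.** Let $X$ be a sum of independent indicators. If $\mathbb EX\le\mu$, then $\Pr(X\ge2\mu)\le e^{-\mu/3}$. If $\mathbb EX\ge\mu$, then $\Pr(X\le\mu/2)\le e^{-\mu/8}$.

A proper colouring serves every vertex, so $\chi_{CN}\le\chi$. A partial colouring that serves every vertex can be completed with one extra colour.

We also use a *deletion principle*. If a partial colouring serves every vertex that it colours, we may delete all served vertices and continue on the remaining induced subgraph with new colours. A vertex served at any step stays served in the original graph.

## 2. The main colouring lemma

**Lemma 4.** For every $\varepsilon\in(0,1)$ there are positive integers $m,Q,\Delta_0$ with the following property. Let $\Delta\ge\Delta_0$ and $k\ge1$ be real, and put
$$L=\left\lceil\frac{(1+\varepsilon)\kappa\ln\Delta}{m}\right\rceil.$$
Let $G$ have maximum degree at most $\Delta$, let $J_1,\dots,J_M$ be disjoint vertex sets, and let $U\subseteq V(G)$. Suppose that each $u\in U$ satisfies $1\le|N[u]\cap J_i|\le k$ for at least $L$ indices $i$.

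Then all vertices of $\bigcup_iJ_i$ can be coloured so that every vertex of $U$ is served, each $J_i$ uses at most $m\ln k+Q$ colours, and different sets $J_i$ use disjoint palettes.

The proof has two random stages. After the first, each bad event depends on only $O(\ln\Delta)$ vertices. This lowers the dependency degree from $\Delta^2$ to $\Delta^{1+o(1)}$, which gives the sharp constant.

**Proof.** *Constants.* Choose $\eta\in(0,1)$ with $\gamma:=(1-\eta)^2(1+\varepsilon)>1$. Given a progression $x_\ell=x_0e^{-\ell/m}$, $\ell\in\mathbb Z$, with $x_0>0$, define its *window* to be the set of $\ell$ with $1/A\le x_\ell\le A$.

We have $\int_{\mathbb R}\psi(e^t)\,dt=I$. By convergence of Riemann sums, we can choose $A>1$ and then $m$ so that every such progression satisfies
$$\sum_{\ell\text{ in the window}}\psi(x_\ell)\ge(1-\eta/2)mI. \tag{1}$$
A window has at most $b=2m\ln A+1$ elements.

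Put $\rho=e^{-(1-\eta)mI}$. Choose $K\ge\max\{A,2/\rho\}$ so large that
$$2\,(bAK^{-1/3})^\eta\le e^{-3mI}, \tag{2}$$
and so that, for every progression and all integers $n_\ell$ with $|n_\ell-Kx_\ell|\le K^{2/3}$,
$$\prod_{\ell\text{ in the window}}\left(1-\frac{n_\ell}K\Bigl(1-\frac1K\Bigr)^{n_\ell-1}\right)\le\rho. \tag{3}$$
This is possible by (1), because each factor tends uniformly to $e^{-\psi(x_\ell)}$ as $K\to\infty$. Finally, set
$$\pi_\ell=(1-e^{-1/m})e^{-\ell/m},\qquad s_0=AK/\pi_0,\qquad Q=\lceil2s_0/\rho\rceil.$$

For each $u\in U$, fix exactly $L$ indices as in the hypothesis. We consider only these pairs $(u,i)$. Write $s=|N[u]\cap J_i|$, and call the pair *small* if $s\le s_0$ and *large* otherwise.

To a large pair associate the progression $x_\ell=s\pi_\ell/K$. Since $x_0>A$, $s\le k$ and $K\ge A$, its window lies in $[1,m\ln k]$.

*Stage 1.* Independently give each vertex of $\bigcup_iJ_i$ a *level* $\ell\ge0$, with probability $\pi_\ell$. For a large pair, let $n_\ell$ count the vertices of level $\ell$ in $N[u]\cap J_i$. This is a binomial variable with mean $Kx_\ell$.

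Call a large pair *typical* if $|n_\ell-Kx_\ell|\le K^{2/3}$ throughout its window. All small pairs count as typical. By Chebyshev's inequality, a pair is atypical with probability at most $bAK^{-1/3}$.

For fixed $u$, these events are independent over $i$. By (2), the probability that $u$ has at least $\eta L$ atypical pairs is at most
$$2^L(bAK^{-1/3})^{\eta L}\le e^{-3mIL}\le\Delta^{-3}.$$
The dependency degree is at most $\Delta^2$. By the Local Lemma, we can fix the levels so that every $u\in U$ has at least $(1-\eta)L$ typical pairs.

*Stage 2.* Colour the vertices independently as follows. A vertex of $J_i$ with level $\ell\in[1,m\ln k]$ receives colour $(i,\ell)$ with probability $1/K$. Every vertex of $J_i$ not coloured in this way receives a uniformly random colour from $Q$ further colours reserved for $J_i$.

A small pair *fails* if no colour occurs exactly once on $N[u]\cap J_i$. Looking at one fixed vertex of this set shows that the probability of failure is at most $1/K+s_0/Q\le\rho$.

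A large typical pair *fails* if no colour $(i,\ell)$ with $\ell$ in its window occurs exactly once on $N[u]\cap J_i$. By (3), this also has probability at most $\rho$. The event depends only on the vertices of $N[u]\cap J_i$ whose levels lie in the window, and there are at most $2bAK$ of these.

Let $\mathcal B_u$ be the event that all typical pairs of $u$ fail. Then
$$\Pr(\mathcal B_u)\le\rho^{(1-\eta)L}\le\Delta^{-\gamma}.$$
The event $\mathcal B_u$ depends on $O_\varepsilon(\ln\Delta)$ vertices, all in $N[u]$. Each vertex lies in at most $\Delta+1$ closed neighbourhoods, so the dependency degree is $O_\varepsilon(\Delta\ln\Delta)$. Since $\gamma>1$, the Local Lemma applies for large $\Delta$. An outcome avoiding all $\mathcal B_u$ serves every vertex of $U$. ∎

**Proof of Theorem 2(a).** We may assume $\varepsilon<1$. Since $\chi_{CN}\le\Delta+1$, we may also assume $\Delta\ge\Delta_0$.

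For $i=1,\dots,L$, let $J_i$ be a maximal independent set of $G-(J_1\cup\dots\cup J_{i-1})$, possibly empty. Let $U$ be the set of remaining vertices. Each $u\in U$ has at least one neighbour in every $J_i$, by maximality. It has at most $k$, by the bound on the claw number.

Lemma 4 gives a colouring that serves $U$. Each vertex of $J_i$ is served by its own colour, because $J_i$ is independent and has its own palette. Hence
$$\chi_{CN}(G)\le L(m\ln k+Q)+1\le(1+\varepsilon)\kappa\ln k\ln\Delta+O_\varepsilon(\ln\Delta).$$
As $\kappa<1$, the theorem follows. ∎

This also proves the upper bound in Theorem 1(b).

## 3. The upper bound in Theorem 3

We serve the vertices of largest degree first. The cost of each step falls as the maximum degree falls, and this saves a factor of two.

**Lemma 5.** Fix $\varepsilon\in(0,1)$. Let $D$ be sufficiently large and let $1\le R\le\sqrt D$. Every graph of maximum degree at most $D$ has a partial colouring with at most
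$$(1+\varepsilon)^2\kappa\ln R\ln D+O_\varepsilon(\ln D\ln\ln D)$$
colours that serves every coloured vertex and every vertex of degree at least $D/R$.

**Proof.** Put $\lambda=\ln D$, and take $m,Q,L$ from Lemma 4 with $\Delta=D$. Implied constants may depend on $\varepsilon$.

*Sampling.* Put each vertex in a set $W$ independently with probability $2\lambda^6R/D$. Write $d_W(u)=|N(u)\cap W|$. We require that

* $d_W(u)\le4\lambda^6R$ for every $u$;
* $d_W(u)\ge\lambda^6$ for every $u$ of degree at least $D/R$.

Each vertex violates these requirements with probability at most $2e^{-\lambda^6/4}$, and the dependency degree is at most $D^2$. By the Local Lemma, we can fix such a set $W$.

*Labelling.* Put $t=\lceil\varepsilon L\rceil$ and $r=2L+\lceil10\lambda\rceil$. Thus $L,t,r=\Theta(\lambda)$. Call $w\in W$ *poor* if $d_W(w)<r$.

Label the vertices of $W$ independently. There are $L+t$ *main* labels, each of probability $\lambda^{-3}$. There are also $2^{10}r$ *auxiliary* labels, which share the remaining probability equally. *Discard* every poor vertex whose label was also given to one of its neighbours. The other vertices of $W$ are *retained*.

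We claim that some labelling satisfies both of the following for every vertex $u$.

(i) If $d_W(u)\ge r$, then at least $L$ auxiliary labels occur on retained neighbours of $u$.

(ii) If $d_W(u)\ge\lambda^6$, then at least $L$ main labels occur on retained neighbours of $u$.

For (i), fix $S\subseteq N(u)\cap W$ of size $r$. Expose the labels outside $S$, and then those in $S$ one at a time. Call $w\in S$ *unlucky* if at least one of the following holds:

* its label is main;
* its label occurred earlier in $S$;
* it is poor and its label occurs on one of its neighbours outside $S$.

Given the past, this has probability at most $(L+t)\lambda^{-3}+2r/(2^{10}r)\le2^{-8}$. So the probability of at least $r/4$ unlucky vertices is at most $2^r2^{-2r}\le D^{-6}$.

The lucky vertices have distinct auxiliary labels. A lucky vertex can be discarded only if a later vertex of $S$ repeats its label, and that later vertex is unlucky. Thus, if fewer than $r/4$ vertices are unlucky, then at least $r/2\ge L$ lucky vertices are retained.

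For (ii), note that the poor vertices induce a graph of maximum degree less than $r$. Hence there is $S\subseteq N(u)\cap W$ with $|S|\ge\lambda^6/(2r)$ that either contains no poor vertex or is an independent set of poor vertices. Expose the labels outside $S$. The probability that some poor vertex of $S$ has at least $t$ neighbours with main labels is at most
$$D\bigl(r(L+t)\lambda^{-3}\bigr)^t=e^{-\Omega(\lambda\ln\lambda)}.$$

Suppose this does not happen, and let $Y$ be any set of $t$ main labels. Each vertex of $S$, independently, is retained with a label in $Y$ with probability at least $\lambda^{-3}$. The probability that some such $Y$ is missed by all retained vertices of $S$ is therefore at most
$$2^{L+t}e^{-\lambda^3/(2r)}=e^{-\Omega(\lambda^2)}.$$
If no such $Y$ is missed, then (ii) holds.

Altogether, $u$ violates (i) or (ii) with probability at most $D^{-5}$. This event depends only on labels within distance two of $u$, so the dependency degree is at most $D^4$. The Local Lemma proves the claim.

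*Colouring.* Partition the retained vertices into classes by label. Use three disjoint sets of colours.

1. Apply Lemma 4 to the main classes, with $U=\{u:d_W(u)\ge\lambda^6\}$ and $k=5\lambda^6R$.
2. Apply Lemma 4 to the auxiliary classes, with $U=\{u:r\le d_W(u)<\lambda^6\}$ and $k=\lambda^6+1$.
3. Colour the discarded vertices properly with $r$ colours.

Exactly the vertices of $W$ are coloured. Every vertex with $d_W(u)\ge r$ is served, and this includes all vertices of degree at least $D/R$. Every poor vertex is served by its own colour. So all coloured vertices are served.

The number of colours is at most
$$(L+t)\bigl(m\ln(5\lambda^6R)+Q\bigr)+2^{10}r\bigl(m\ln(\lambda^6+1)+Q\bigr)+r.$$
Since $(L+t)m\le(1+\varepsilon)^2\kappa\lambda+O(1)$, this gives the stated bound. ∎

**Proof of the upper bound in Theorem 3.** Put $\Lambda=\ln\Delta$, $R=e^{\sqrt\Lambda}$ and $D_j=\Delta/R^j$. For $j=0,1,\dots$, as long as $D_j\ge R^2$, apply Lemma 5 with $D=D_j$ and delete the served vertices. After step $j$, the maximum degree is at most $D_{j+1}$.

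The final graph has maximum degree less than $R^2$. By Theorem 2(a), it needs only $O(\Lambda)$ colours. The total number of colours is at most
$$(1+\varepsilon)^2\kappa\sum_{0\le j\le\sqrt\Lambda}\sqrt\Lambda\,(\Lambda-j\sqrt\Lambda)+O_\varepsilon(\Lambda^{3/2}\ln\Lambda)
=(1+\varepsilon)^2\frac\kappa2\Lambda^2+o(\Lambda^2).$$
Since $\varepsilon$ is arbitrary, the bound follows. ∎

**Remark.** Fix $c>0$ and $0<\alpha\le1$. By Lemma 5, graphs of minimum degree at least $c\Delta/\ln^\alpha\Delta$ have $\chi_{CN}=O(\ln\Delta\ln\ln\Delta)$. It was asked in [2] whether such graphs can require $\Omega(\ln^{1+\alpha}\Delta)$ colours. They cannot.

## 4. Degeneracy

**Lemma 6.** There is an absolute constant $d_0$ with the following property. Let $d\ge d_0$ and $d^{10}\le D\le e^{\sqrt d}$. Every $d$-degenerate graph of maximum degree at most $D$ has a partial colouring with $O(\ln d)$ colours that serves every coloured vertex and every vertex of degree at least $D/2$.

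**Proof.** Fix an acyclic orientation with all out-degrees at most $d$. Call a vertex *high* if its degree is at least $D/2$. A high vertex has between $D/4$ and $D$ in-neighbours.

Put $L=\lceil1536\ln d\rceil$. Form disjoint sets $W_1,\dots,W_L$ by placing each vertex, independently of the others, in $W_i$ with probability $8d/D$ for each $i$. Let $W$ be their union. We require that

* every high vertex has between $d$ and $16d$ in-neighbours in each $W_i$;
* every vertex has at most three out-neighbours in $W$.

A vertex violates these requirements with probability at most
$$2Le^{-d/4}+(8d^2L/D)^4\le D^{-3}+(d^3/D)^4\le2D^{-2.8}.$$
The dependency degree is at most $D^2$, so suitable sets exist. Fix them. The graph $G[W]$ is 3-degenerate, so it has a proper 4-colouring $\phi$.

Now activate each vertex of $W$ independently with probability $1/(32d)$. For a high vertex $u$, call an index $i$ *good* if $u$ has exactly one active in-neighbour in $W_i$. The indices are good independently, each with probability at least $1/64$. So the probability of at most three good indices is at most $e^{-L/512}\le d^{-3}$.

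This event depends on at most $16dL$ in-neighbours of $u$, and each vertex is an in-neighbour of at most $d$ vertices. The dependency degree is thus at most $16d^2L$. By the Local Lemma, we may assume that every high vertex has at least four good indices.

Give each active $w\in W_i$ the colour $(i,\phi(w))$. Active vertices are served by their own colours. An inactive high vertex has a good index $i$ for which it has no out-neighbour in $W_i$. It is served by its unique active neighbour in $W_i$. ∎

**Proof of Theorem 1(a).** Let $\Delta$ be the maximum degree of $G$. We may assume $\Delta\ge2$. We first show that
$$\chi_{CN}(G)=O(\ln d\ln\Delta). \tag{4}$$
If $d\le\ln\Delta$, a proper $(d+1)$-colouring suffices.

Otherwise put $d'=\max\{d^2,d_0\}$, so that $\Delta\le e^{\sqrt{d'}}$. Apply Lemma 6 with parameter $d'$ and $D=\Delta,\Delta/2,\Delta/4,\dots$, deleting the served vertices each time, until $D<(d')^{10}$. This uses $O(\ln d\ln\Delta)$ colours. The remaining graph has maximum degree at most $\min\{\Delta,(d')^{10}\}$, so Theorem 2(a) colours it with $O(\ln d\ln\Delta)$ colours. This proves (4).

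Combining (4) with Theorem 2(a) gives
$$\chi_{CN}(G)=O(\min\{\ln k,\ln d\}\ln\Delta).$$
Every neighbourhood splits into $d+1$ independent sets, each of size at most $k$. Hence $\Delta\le k(d+1)$, and so $\ln\Delta=O(\max\{\ln k,\ln d\})$. ∎

## 5. Lower bounds

Throughout this section, $\Delta$ is a large integer, and "with high probability" refers to $\Delta\to\infty$.

Both constructions use a number $q=2^h\le\sqrt\Delta$ and a ground set of $N=q\Delta^{10}$ *points*. There are $n\le N\Delta$ vertices, divided into layers $V_0,\dots,V_{h-1}$. Each vertex $v$ independently receives a tuple of at most $q$ independent uniformly random points. Let $e_v$ be the set of its entries. For a vertex set $S$, let $X(S)=\bigcup_{v\in S}e_v$.

A tuple is *generic for $S$* if no $e_v$ with $v\in S$ contains its entries at two different positions. Given the tuples of $S$, the tuple of a vertex $u\notin S$ is non-generic with probability at most
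$$n\,q^2(q/N)^2\le\Delta^{-7}. \tag{5}$$

### 5.1. The lower bound in Theorem 1(b)

For bounded $\Delta$, the bound follows from $\chi_{CN}\ge1$. For large $\Delta$, set
$$h=\lfloor\log_2\min\{k,\Delta^{1/10}\}\rfloor,\qquad D=\lfloor\sqrt\Delta\rfloor,\qquad T=\lfloor h\ln D/28\rfloor.$$
Each layer has $ND$ vertices, and the tuples in $V_a$ have length $2^{a+1}$. Join distinct vertices $u,v$ when $e_u\cap e_v\neq\emptyset$.

The resulting graph $G$ has claw number at most $q\le k$. The expected number of sets $e_v$ containing a given point is at most $2qD$. With high probability every point lies in at most $4qD$ of them, and then the maximum degree is at most $4q^2D\le\Delta$.

Fix vertex sets $S_1,\dots,S_T$, each of size at most $N$, and expose their tuples. The *pattern* of a tuple is the set of $j$ for which it has an entry in $X(S_j)$. Put $p_j=|X(S_j)|/N$, and let $H$ be the binary entropy function in natural units. By subadditivity, the pattern of a random $2^a$-tuple has entropy at most
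$$\sum_{j=1}^TH\bigl((1-p_j)^{2^a}\bigr).$$

The standard inequality $H(y)\le2\sqrt{y(1-y)}$ gives $H(e^{-t})\le2\min\{t,1/t\}^{1/2}$ for $t>0$. Summing two geometric series, we obtain, for every $p\in[0,1]$,
$$\sum_{a\ge0}H\bigl((1-p)^{2^a}\bigr)\le\frac4{1-2^{-1/2}}<14.$$
So for some $a<h$, the pattern has entropy at most $14T/h\le\frac12\ln D$. By Jensen's inequality, two independent samples from a distribution of entropy $E$ agree with probability at least $e^{-E}$. Thus two independent $2^a$-tuples have the same pattern with probability at least $D^{-1/2}$.

Call $u\notin\bigcup_jS_j$ a *witness* if its tuple is generic for $\bigcup_jS_j$ and its two halves have the same pattern. At least $ND/2$ vertices of $V_a$ lie outside $\bigcup_jS_j$. By (5), each is independently a witness with probability at least $D^{-1/2}/2$. The probability of no witness is therefore at most $\exp(-N\sqrt D/4)$.

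There are at most $(n+1)^{NT}=\exp(O(N\ln^3\Delta))$ choices of $S_1,\dots,S_T$. So, with high probability, every choice has a witness. Fix an outcome with this property and with maximum degree at most $\Delta$.

Consider any colouring with classes $C_1,\dots,C_T$. Choose $S_j\subseteq C_j$ with $|S_j|\le N$ and $X(S_j)=X(C_j)$, and let $u$ be a witness.

* If $j$ is outside the common pattern, then $e_u$ misses $X(C_j)$, so $N[u]\cap C_j=\emptyset$.
* If $j$ is in the pattern, then each half of the tuple gives a neighbour of $u$ in $S_j$. These two neighbours are distinct by genericity.

Hence $u$ is not served. It follows that $\chi_{CN}(G)\ge T+1=\Omega(\ln k\ln\Delta)$. ∎

### 5.2. Proof of Theorem 2(b)

We now thin the intersection graph at random. Given the tuple of a vertex, its numbers of neighbours in disjoint sets then become independent.

**Construction.** Fix $\varepsilon\in(0,1/4)$. Implied constants may depend on $\varepsilon$. Choose a constant $\theta>0$ such that, for every integer $z\ge0$,
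$$\Pr\bigl(\operatorname{Bin}(z,1-e^{-\theta})\ne1\bigr)\ge e^{-(1+\varepsilon)\psi(\theta z)}. \tag{6}$$
To see that this is possible, put $y=\theta ze^{-\theta z}\in[0,1/e]$. Then (6) reads
$$1-\frac{e^\theta-1}\theta\,y\ge(1-y)^{1+\varepsilon}.$$
This holds at $y=0$, and it holds at $y=1/e$ when $\theta$ is small. By convexity of the right side, it holds in between.

Set
$$B=\lceil\ln^2\Delta\rceil,\qquad h=\lfloor\log_2(k/B)\rfloor,\qquad D=\left\lfloor\frac\Delta{4hq}\right\rfloor,\qquad T=\lfloor(1-3\varepsilon)\kappa\ln q\ln D\rfloor.$$
The hypotheses give $\ln q=(1-o(1))\ln k$ and $D\ge\Delta/k\ge\sqrt\Delta$.

Put $s_a=N/2^a$, and let $V_a$ have $Ds_a$ vertices. A vertex of $V_a$ chooses its tuple length $w\in[2^a,2^{a+1})$ with probability $1/(w\sigma_a)$, where
$$\sigma_a=\sum_{w=2^a}^{2^{a+1}-1}\frac1w\ge\ln2.$$
Call a tuple with this distribution a *layer-$a$ tuple*.

Independently, take a binomial random graph $\Gamma$ on all the vertices, with edge probability $1-e^{-\theta}$. Join $u,v$ in $G$ when $e_u\cap e_v\neq\emptyset$ and $uv\in E(\Gamma)$.

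The expected number of sets $e_v$ containing a given point is at most $2hD$. With high probability every point lies in at most $4hD$ of them, and then $G$ has maximum degree at most $4hDq\le\Delta$.

Also $n^Be^{-\theta\binom B2}=o(1)$, so with high probability $\Gamma$ has no independent set of size $B$. Then an independent set of $G$ has fewer than $B$ members containing any one point. Hence the claw number of $G$ is at most $qB\le k$.

**The cost of a vertex set.** Suppose the tuples of $S$ are given. Let $\mu_S(x)=|\{v\in S:x\in e_v\}|$. For a tuple $\mathbf x=(x_1,\dots,x_w)$, put $Z_S(\mathbf x)=\sum_i\mu_S(x_i)$. Define
$$c_a(S)=\mathbb E\,\psi\bigl(\theta Z_S(\mathbf x)\bigr),$$
where $\mathbf x$ is a fresh layer-$a$ tuple.

**Claim A.** For every $S$, we have $\sum_{a<h}c_a(S)\le I/\ln2$.

*Proof.* For $x>0$,
$$x\psi'(x)=xe^{-x}\frac{1-x}{1-xe^{-x}}\le xe^{-x}\le\psi(x).$$
So $g(z)=\psi(\theta z)/z$, with $g(0)=\theta$, is non-increasing. Also $\int_0^\infty g=I$.

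Let $y_1,y_2,\dots$ be independent uniform points, and put $Y_w=\sum_{i\le w}\mu_S(y_i)$. By symmetry of the summands,
$$\frac1w\,\mathbb E\,\psi(\theta Y_w)=\mathbb E\bigl[(Y_w-Y_{w-1})\,g(Y_w)\bigr]\le\mathbb E\int_{Y_{w-1}}^{Y_w}g(z)\,dz.$$
Summing over $1\le w<q$ gives $\sum_a\sigma_ac_a(S)\le I$. Now use $\sigma_a\ge\ln2$. ∎

**Cores.** The following notions refer to a fixed layer $a$. Call $S$ *wide* if $|X(S)|\ge Bs_a$, and *narrow* otherwise. Call a tuple $\mathbf x$ *light for $S$* if $Z_S(\mathbf x)<B/2$.

If $S$ is wide, the expected number of the first $2^a$ entries of a layer-$a$ tuple that lie in $X(S)$ is at least $B$. Hence
$$\Pr(\text{a layer-}a\text{ tuple is light for }S)\le e^{-B/8}\qquad\text{for wide }S. \tag{7}$$

Every vertex set $C$ has a *core* $S\subseteq C$ of size at most $B^2s_a$, chosen as follows.

* If $C$ is wide, take a wide subset with at most $Bs_a$ vertices.
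* If $C$ is narrow, then for each $x\in X(C)$ take $\min\{\mu_C(x),B\}$ vertices $v\in C$ with $x\in e_v$.

In the narrow case, $\mu_S$ and $\mu_C$ agree on all entries of any tuple that is light for $S$. In either case, tuples that are not light contribute only $e^{-\Omega(B)}$ to $c_a(S)$. Together with (7) and $\psi\le1$, this gives
$$c_a(S)\le c_a(C)+e^{-\Omega(B)}. \tag{8}$$

Say that a vertex $u\notin S$ *defeats* $S$ if either

1. $u$ has at least two neighbours in $S$; or
2. $u$ has no neighbour in $S$, the set $S$ is narrow, and the tuple of $u$ is light for $S$.

If $u$ defeats a core $S$ of $C$, then
$$|N[u]\cap C|\ne1. \tag{9}$$
This is clear in case 1. In case 2, every $v\in C$ with $e_v\cap e_u\ne\emptyset$ belongs to $S$. Hence $u\notin C$, and $u$ has no neighbour in $C$.

**Claim B.** With high probability, the following holds for every $a<h$. If $S_1,\dots,S_T$ are disjoint vertex sets, each of size at most $B^2s_a$, and
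$$\sum_jc_a(S_j)\le(1-2\varepsilon)\ln D, \tag{10}$$
then some vertex of $V_a\setminus\bigcup_jS_j$ defeats every $S_j$.

*Proof.* Fix $a$ and the sets $S_j$, and expose their tuples. This determines whether (10) holds. Assume that it does.

Let $u\in V_a\setminus\bigcup_jS_j$ have tuple $\mathbf x$. Given $\mathbf x$ generic for $\bigcup_jS_j$, the numbers $|N(u)\cap S_j|$ are independent, with distributions $\operatorname{Bin}(Z_{S_j}(\mathbf x),1-e^{-\theta})$.

Consider the event that $\mathbf x$ is generic and none of these numbers equals one. By (5), (6), Jensen's inequality and (10), its probability is at least
$$\mathbb E\exp\Bigl(-(1+\varepsilon)\sum_j\psi\bigl(\theta Z_{S_j}(\mathbf x)\bigr)\Bigr)-\Delta^{-7}\ \ge\ D^{-1+\varepsilon}-\Delta^{-7}.$$

On this event, $u$ can fail to defeat $S_j$ in only two ways.

* The tuple $\mathbf x$ is generic and not light for $S_j$, yet $u$ has no neighbour in $S_j$. This has probability at most $e^{-\theta B/2}$.
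* The set $S_j$ is wide and $\mathbf x$ is light for it. By (7), this has probability at most $e^{-B/8}$.

Since $Te^{-\Omega(B)}=\Delta^{-\omega(1)}$, the vertex $u$ defeats every $S_j$ with probability at least $D^{-1+\varepsilon}/2$.

This event depends only on the tuple of $u$ and on the edges of $\Gamma$ between $u$ and $\bigcup_jS_j$. So these events are independent for different $u$. There are at least $(D-TB^2)s_a\ge Ds_a/2$ candidates, and the probability that none succeeds is at most $\exp(-D^\varepsilon s_a/4)$.

The number of choices for the sets is at most $(n+1)^{TB^2s_a}=\exp(O(s_a\ln^7\Delta))$. Since $D\ge\sqrt\Delta$, a union bound over these choices and over $a$ proves the claim. ∎

**Completing the proof.** Fix an outcome that satisfies Claim B and has maximum degree at most $\Delta$ and claw number at most $k$. Let $C_1,\dots,C_T$ be the classes of any colouring. By Claim A, some layer $a$ satisfies
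$$\sum_jc_a(C_j)\le\frac{TI}{h\ln2}=\frac{TI}{\ln q}\le(1-3\varepsilon)\ln D.$$
Choose cores $S_j\subseteq C_j$ for this layer. By (8), they satisfy (10). Claim B gives a vertex that defeats them all, and by (9) this vertex is not served. Hence
$$f(\Delta,k)\ge T+1\ge(1-3\varepsilon-o(1))\,\kappa\ln k\,\ln(\Delta/k).$$
Since $\varepsilon$ is arbitrary, Theorem 2(b) follows. ∎

Taking $k=\lfloor\sqrt\Delta\rfloor$ gives $f(\Delta)\ge(\kappa/4-o(1))\ln^2\Delta$. This completes the proof of Theorem 3.
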